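\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\newtheorem{questionintro}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\ko}{\mathscr{O}}
\newcommand{\ke}{\mathscr{E}}
\newcommand{\kf}{\mathscr{F}}
\newcommand{\kg}{\mathscr{G}}
\newcommand{\kp}{\mathscr{P}}
\newcommand{\ku}{\mathscr{U}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
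\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\RHom}{\mathbf{R}\Hom}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}

\title[Derived equivalences and rationality of threefolds]{Derived equivalences and rationality of threefolds over nonclosed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rationality is not a derived invariant of smooth projective threefolds. Over $\QQ(t)$, and over many other function fields, we construct a rational threefold that is derived equivalent to a geometrically rational threefold without rational points. No such pair exists in smaller dimension. Both varieties are blow-ups of prime Fano threefolds of genus $7$. The main step is the construction of a smooth three-dimensional linear section of the split spinor tenfold that has a zero-cycle of degree one and no rational point.
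\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Bondal and Orlov \cite{BO95}, the bounded derived category $\Db(X)$ of a smooth projective variety $X$ has been expected to reflect its birational geometry. Kuznetsov \cite{Kuz16} proposed to read the rationality of $X$ from the semiorthogonal decompositions of $\Db(X)$. Any characterization of rationality in terms of $\Db(X)$ alone requires a positive answer to the following question.

\begin{questionintro}\label{q:rat}
Let $X$ and $X'$ be smooth projective varieties over a field $F$ with an $F$-linear equivalence $\Db(X)\simeq\Db(X')$. If $X'$ is $F$-rational, is $X$ also $F$-rational?
\end{questionintro}

The answer is positive for Fano varieties, which are determined by their derived categories \cite{BO01}. For del Pezzo surfaces of Picard rank one there is an explicit categorical criterion for rationality \cite{AB}. In dimension three, Kuznetsov and Prokhorov \cite{KP} found rationality criteria for the geometrically rational Fano threefolds of geometric Picard rank one, and Kuznetsov \cite{Kuz22} compared them with semiorthogonal decompositions. Several particular categorical criteria are now known to fail. A threefold without rational points can have a full \'etale exceptional collection \cite{BDLM}, and recent preprints give stably irrational varieties with full exceptional collections \cite{SI} and irrational cubic fourfolds with geometric K3 categories \cite{OAI}. The failure of one criterion does not exclude another, and to our knowledge Question~\ref{q:rat} has remained open for threefolds.

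Since rational varieties have rational points, Question~\ref{q:rat} is related to a question of Esnault, recorded in \cite{AB}, on the derived invariance of the existence of a rational point. Addington, Antieau, Frei, and Honigs \cite{AAFH} found counterexamples among torsors under abelian varieties, hyperk\"ahler fourfolds, and threefolds of Kodaira dimension one. None of these is geometrically rational.

Our main result answers Question~\ref{q:rat} negatively in dimension three.

\begin{theoremintro}\label{thm:main}
Let $F$ be one of the following fields:
\begin{enumerate}
\item a finitely generated extension of $\QQ$ that is not a number field;
\item a finitely generated transcendental extension of $\QQ_p$, with $p$ odd;
\item a finitely generated extension, of transcendence degree at least $3$, of any field of characteristic zero.
\end{enumerate}
Then there exist smooth projective geometrically rational threefolds $X$ and $X'$ over $F$ and an $F$-linear equivalence $\Db(X)\simeq\Db(X')$, such that $X'$ is $F$-rational and $X(F)=\varnothing$.
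\end{theoremintro}

Thus rationality, stable rationality, and unirationality all fail to be derived invariants of threefolds over $\QQ(t)$ or $\CC(t_1,t_2,t_3)$. Products with projective spaces give examples in every dimension $\geq 3$. The dimension in Theorem~\ref{thm:main} cannot be lowered, by Proposition~\ref{prop:surfaces}. Our method does not decide Question~\ref{q:rat} for threefolds over number fields or over $\CC$.

The examples come from the spinor tenfolds $\Sigma^\pm\subset\PP(S^\pm)$, where $S^+$ and $S^-$ are the two mutually dual half-spin representations of the \emph{split} group $\mathrm{Spin}_{10}$. Their transverse linear sections of dimension three are prime Fano threefolds of genus $7$, and such a threefold is rational as soon as it has a rational point \cite{KP}. The main difficulty is to find a section without one, since every section has a zero-cycle of degree one.

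\begin{theoremintro}\label{thm:pointless}
Let $F$ be as in Theorem~\ref{thm:main}. There is a $9$-dimensional subspace $W\subset S^+$ over $F$, transverse to $\Sigma^+$, such that the Fano threefold $Y=\Sigma^+\cap\PP(W)$ has no $F$-point. However, the degree map $\CH_0(Y_{F'})\to\ZZ$ is an isomorphism for every field extension $F'/F$.
\end{theoremintro}

The geometry behind Theorem~\ref{thm:pointless} is as follows. A del Pezzo surface of degree $6$ carries two Brauer classes, one killed by $2$ and one killed by $3$, see \cite{CKM}, \cite{Blunk}, \cite{AB}. Geometrically, it is a hyperplane section both of $\PP^1\times\PP^1\times\PP^1$ and of the flag threefold. The first class obstructs rational points on a form of the first threefold, and the second class does so on a form of the second. If both classes are nontrivial, the union of two such forms along the surface is a threefold of degree $12$ in $\PP^8$ without rational points. Using octonions, we realize a union of this kind as a linear section of the split spinor tenfold over a residue field of $F$, and then we lift it to $F$.

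Combining obstructions at two different primes is a familiar way to produce varieties of index one without points, see \cite{CTC}, \cite{Flo}, \cite{Par}. Degenerations of genus $7$ threefolds involving the two smoothings of the cone over a sextic del Pezzo surface appear in \cite{CI}, \cite{KaPe}.

The second ingredient provides the rational partner.

\begin{theoremintro}\label{thm:partner}
Let $F$ be any field of characteristic zero, and let $Y$ be a three-dimensional transverse linear section of $\Sigma^+$ over $F$. There is a smooth curve $\Gamma\subset Y$ of genus $7$ such that $\Bl_\Gamma Y$ is $F$-linearly derived equivalent to a smooth projective $F$-rational threefold.
\end{theoremintro}

The two threefolds are fibered in K3 surfaces of degree $12$, and on smooth fibers the equivalence is Mukai's duality \cite{Muk99}. Over an algebraically closed field, it is an instance of Kuznetsov's homological projective duality for the spinor tenfold \cite[\S6.2]{Kuz06}, applied to a pencil in the manner of \cite{CaTh}, \cite{CaTu}. We need it over $F$ and across the singular fibers, so we include a direct proof using Kuznetsov's kernel and exceptional collection.

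{\small
\subsection*{Structure}
Part 1 contains the background on spinors (Section~\ref{sec:spinors}) and on Fourier--Mukai functors (Section~\ref{sec:FM}). In Part 2, we prove Theorem~\ref{thm:pointless} in Section~\ref{sec:pointless}, construct the equivalence in Section~\ref{sec:equivalence}, and deduce Theorems~\ref{thm:partner} and~\ref{thm:main} in Section~\ref{sec:partners}. The Appendix treats surfaces.

\subsection*{Notations}
The letter $F$ denotes a field of characteristic zero, and $k$ a field of characteristic different from $2$. Functors between derived categories are exact and linear over the base field. We write $\PP(W)$ for the space of lines in $W$. Norms and traces of field extensions are denoted by $\Nm$ and $\Tr$, and the norm of an octonion algebra by $N$.
}

\setcounter{tocdepth}{1}
\tableofcontents

\part{Background on spinors and derived equivalences}

\section{Octonions and the spinor tenfold}\label{sec:spinors}

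\subsection{Octonion algebras}
An \emph{octonion algebra} over $k$ is a unital algebra of dimension $8$ with a nondegenerate multiplicative quadratic form $N$. Write $n$ for the symmetric bilinear form with $n(a,a)=N(a)$, and $a\mapsto\bar a$ for the conjugation. We will use the identities
\begin{equation}\label{eq:identities}
\bar c(cb)=c(\bar cb)=N(c)b,\qquad n(cb,a)=n(b,\bar ca)=n(c,a\bar b).
\end{equation}
An octonion algebra with isotropic norm is isomorphic to the \emph{split} octonion algebra $\OO$, which is defined over $\ZZ$. See \cite[Ch.~1]{SV} for these facts.

We also need the hermitian description of octonion algebras, which goes back to Jacobson \cite{Jac}. Let $K/k$ be a quadratic field extension, with conjugation $\alpha\mapsto\bar\alpha$. Let $M$ be a $3$-dimensional $K$-vector space with a hermitian form $h$, linear in the first variable, and an alternating $K$-trilinear form $\Delta$. Suppose that for some basis $(e_1,e_2,e_3)$, hence for every basis,
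\begin{equation}\label{eq:compatible}
\Nm_{K/k}\bigl(\Delta(e_1,e_2,e_3)\bigr)=\det\bigl(h(e_i,e_j)\bigr)\neq0.
\end{equation}
Define $x\times y\in M$ by requiring $h(z,x\times y)=\Delta(z,x,y)$ for all $z\in M$.

\begin{lemma}\label{lem:hermitian}
The space $K\oplus M$, with the product
\begin{equation}\label{eq:product}
(\alpha+x)(\beta+y)=\bigl(\alpha\beta-h(x,y)\bigr)+\bigl(\alpha y+\bar\beta x+x\times y\bigr),
\end{equation}
is an octonion algebra over $k$ with norm $N(\alpha+x)=\alpha\bar\alpha+h(x,x)$.
\end{lemma}

\begin{proof}
The element $1\in K$ is a unit and $N$ is nondegenerate. The vector $x\times y$ is orthogonal to $x$ and $y$. In an orthogonal basis, \eqref{eq:compatible} and Lagrange's identity give
$$h(x\times y,x\times y)=h(x,x)h(y,y)-h(x,y)h(y,x).$$
Now expand the norm of the right hand side of \eqref{eq:product}. The terms $\pm\Tr_{K/k}(\alpha\beta h(y,x))$ and $\pm h(x,y)h(y,x)$ cancel, and what remains is $N(\alpha+x)N(\beta+y)$.
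\end{proof}

\subsection{Spinors}
We use the classical octonionic model of spinors in dimension ten (cf.\ \cite[\S3.3]{Baez}). Let $V=k\oplus\OO\oplus k$, with the hyperbolic quadratic form $q(r,c,s)=N(c)-rs$. Write $(\,,\,)$ for the symmetric bilinear form with $(v,v)=q(v)$. Let $S^+$ and $S^-$ be two copies of $\OO^2$. A vector $v=(r,c,s)$ acts by
\begin{align*}
S^+\to S^-,&\qquad (a,b)\mapsto(ra+cb,\ \bar ca+sb),\\
S^-\to S^+,&\qquad (a,b)\mapsto(-sa+cb,\ \bar ca-rb).
\end{align*}
By \eqref{eq:identities} we have $v^2=q(v)$. Thus $S^+\oplus S^-$ is a graded module of dimension $32$ over the Clifford algebra of $q$, and $S^\pm$ are the half-spin representations.

Give $S^+\oplus S^-$ the symmetric bilinear form for which $S^+$ and $S^-$ are totally isotropic and
$$\langle(a,b),(a',b')\rangle=n(a,a')+n(b,b')\qquad\text{for }(a,b)\in S^+,\ (a',b')\in S^-.$$
By \eqref{eq:identities}, every $v\in V$ is self-adjoint. Hence this form is $\mathrm{Spin}(V)$-invariant, and it identifies $S^-$ with the dual of $S^+$.

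A nonzero spinor $\psi\in S^\pm$ is \emph{pure} if the totally isotropic subspace $\{v\in V: v\psi=0\}$ has dimension $5$. We call $(a,b)\in S^+$ \emph{null} if
\begin{equation}\label{eq:null}
N(a)=N(b)=0,\qquad a\bar b=0.
\end{equation}
These equations are defined over $\ZZ$.

\begin{lemma}\label{lem:pure-null}
Every pure spinor $\psi=(a,b)\in S^+$ is null.
\end{lemma}

\begin{proof}
By \eqref{eq:identities}, the linear form $\ell(v)=\langle v\psi,\psi\rangle$ is
$$\ell(r,c,s)=rN(a)+2n(c,a\bar b)+sN(b),$$
so we must show that $\ell=0$. Suppose that $u\psi=0$. For all $v,v'\in V$ we have $\langle vv'u\psi,\psi\rangle=0$, and also $\langle uvv'\psi,\psi\rangle=0$ since $u$ is self-adjoint. The relation $uvv'-vv'u=2(u,v)v'-2(u,v')v$ then gives $(u,v)\ell(v')=(u,v')\ell(v)$. If $u\neq0$, it follows that $\ell$ is a multiple of $(u,-)$. Taking two independent vectors $u$, we get $\ell=0$.
\end{proof}

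\subsection{Linear sections}
We now work over $F$. The \emph{spinor tenfolds} $\Sigma^\pm\subset\PP(S^\pm)$ are the varieties of pure spinors. Taking annihilators identifies them with the two components of the Grassmannian of maximal isotropic subspaces of $V$. Let $\ku_\pm\subset V\otimes\ko$ be the tautological bundles, of rank $5$. We recall the following facts from \cite[\S\S1--2]{Muk95}, \cite[\S\S2--3]{Kuz18}, and \cite[\S6.2]{Kuz06}.

\begin{proposition}\label{prop:facts}
\begin{enumerate}
\item The varieties $\Sigma^\pm$ are smooth, $F$-rational, of dimension $10$ and degree $12$, and they span $\PP(S^\pm)$. Their Picard groups are generated by $\ko(1)$, with $\omega_{\Sigma^\pm}=\ko(-8)$ and $\det\ku_\pm^\vee=\ko(2)$.
\item The varieties $\Sigma^+$ and $\Sigma^-$ are projectively dual.
\item\label{facts:exc} The collection $\ko,\ku_+^\vee,\ko(1),\ku_+^\vee(1),\dotsc,\ko(7),\ku_+^\vee(7)$ on $\Sigma^+$ is exceptional.
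\end{enumerate}
\end{proposition}

We say that a subspace $W\subset S^\pm$ is \emph{transverse} if $\PP(W)$ and $\Sigma^\pm$ are transverse at every geometric point of their intersection. By Bertini's theorem, this is a dense open condition on $W$. By adjunction and the Lefschetz theorem, a transverse subspace of dimension $9$, $8$, or $7$ cuts out, respectively, a prime Fano threefold of genus $7$, a K3 surface of degree $12$, or a curve of genus $7$.

\begin{lemma}\label{lem:dual-transverse}
A subspace $W\subset S^+$ is transverse if and only if $W^\perp\subset S^-$ is transverse.
\end{lemma}

\begin{proof}
The subspace $W$ fails to be transverse exactly when $\PP(W)\times\PP(W^\perp)$ meets the conormal variety of $\Sigma^+$ in $\PP(S^+)\times\PP(S^-)$. By biduality, this is also the conormal variety of $\Sigma^-$.
\end{proof}

\begin{theorem}[{Kuznetsov--Prokhorov \cite[Thm.~1.1(ii)]{KP}}]\label{thm:KP}
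A smooth prime Fano threefold of genus $7$ over a field $F$ of characteristic zero is $F$-rational if and only if it has an $F$-point.
\end{theorem}

\begin{corollary}\label{cor:CH0}
Let $Y$ be a three-dimensional transverse linear section of $\Sigma^+$. Then $\deg:\CH_0(Y_{F'})\to\ZZ$ is an isomorphism for every field extension $F'/F$.
\end{corollary}

\begin{proof}
We can assume that $F'=F$. As $V$ is split, the Schubert varieties of $\Sigma^+$ are defined over $F$. There are two of dimension $7$. By the Pieri formula \cite{HB}, their degrees are the numbers of standard shifted tableaux of shapes $(4,3)$ and $(4,2,1)$, namely $5$ and $7$. Pulling their classes back to $Y$, we see that the degree map is surjective. By Theorem~\ref{thm:KP}, the threefold $Y$ becomes rational over the residue field of any closed point. By restriction and corestriction, the kernel of the degree map is killed by the degree of every closed point, and so it vanishes.
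\end{proof}

\section{Fourier--Mukai functors}\label{sec:FM}

We will use the criterion of Bondal--Orlov \cite{BO95} and Bridgeland \cite{Bri} in the following form.

\begin{theorem}\label{thm:criterion}
Let $X$ and $X'$ be smooth projective geometrically connected varieties of the same dimension over $F$. Let $\kp$ be a coherent sheaf on $X\times X'$, flat over $X'$, and write $\kp_z$ for its fiber over $z\in X'(\bar F)$. Suppose that for all $z$ and all $z'\neq z$ we have
$$\End(\kp_z)=\bar F,\qquad \RHom(\kp_z,\kp_{z'})=0,\qquad \kp_z\otimes\omega_X\simeq\kp_z.$$
Then the Fourier--Mukai functor $\Db(X')\to\Db(X)$ with kernel $\kp$ is an equivalence.
\end{theorem}

\begin{proof}
By \cite[Lemma~2.12]{Orl}, we can assume that $F=\bar F$. By flatness, the functor sends $\ko_z$ to the sheaf $\kp_z$, whose self-extensions lie in degrees between $0$ and $\dim X$. We conclude by \cite[Props.~7.1,~7.11]{Huy}.
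\end{proof}

\part{Prime Fano threefolds of genus 7}

\section{Linear sections without rational points}\label{sec:pointless}

\subsection{Two norm conditions}
Let $K/k$ be a quadratic field extension and $L/k$ a separable cubic field extension. Then $E=K\otimes_kL$ is a field, and we denote by $x\mapsto\bar x$ the nontrivial automorphism of $E/L$. For $d\in L^*$, put $d^\#=\Nm_{L/k}(d)/d$.

\begin{definition}\label{def:datum}
An \emph{obstructed datum} over $k$ consists of extensions $K$ and $L$ as above, an element $\xi\in L\smallsetminus k$ with $\Tr_{L/k}(\xi)=0$, and an element $\eta\in K^*$, such that
$$\xi^\#\notin\Nm_{E/L}(E^*)\qquad\text{and}\qquad \eta/\bar\eta\notin\Nm_{E/K}(E^*).$$
\end{definition}

\begin{example}\label{ex:Q}
Over $\QQ$, take $K=\QQ(i)$, $\eta=2+i$, and $L=\QQ(\xi)$ with $\xi^3-3\xi+1=0$. The element $\xi^\#=-1/\xi$ is negative in some real embedding of $L$, so it is not a norm from $L(i)$. The polynomial is irreducible modulo $5$, so the prime $(2+i)$ of $K$ is inert in $E$. As $\eta/\bar\eta$ has valuation $1$ at this prime, it is not a norm from $E$.
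\end{example}

\begin{lemma}\label{lem:data}
Suppose that $k$ is an infinite finitely generated field, or that $k$ is finitely generated of transcendence degree at least $2$ over a subfield. Then there is an obstructed datum over $k$.
\end{lemma}

\begin{proof}
In both cases, $k$ has two inequivalent discrete valuations $v_2$ and $v_3$ whose residue fields are finite or themselves carry a discrete valuation. Such residue fields have separable extensions of degrees $2$ and $3$. By weak approximation and Krasner's lemma, we can choose $K$ inert at $v_2$ and split at $v_3$, and $L$ totally split at $v_2$ and inert at $v_3$.

Let $\pi$ be a uniformizer at $v_2$. Choose $\xi\in L$ of trace zero and close to $(\pi,1,-1-\pi)$ in $L\otimes_kk_{v_2}=k_{v_2}^3$. Then $\xi\notin k$, and $\xi^\#$ has valuation $1$ at the second place above $v_2$. This place is inert in $E/L$, so $\xi^\#$ is not a norm. Similarly, choose $\eta$ with valuations $1$ and $0$ at the two places of $K$ above $v_3$. Then $\eta/\bar\eta$ has valuation $1$ at a place that is inert in $E/K$, so it is not a norm.
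\end{proof}

\subsection{A subspace without null spinors}
For a generator $\theta$ of $L/k$ with conjugates $\theta=\theta_1,\theta_2,\theta_3$, put $D(\theta)=(\theta_1-\theta_2)(\theta_1-\theta_3)\in L^*$. For $\lambda\in k$ and $m=0,1,2$, Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
\Tr_{L/k}\Bigl(\frac{\theta^m(\lambda-\theta)^\#}{D(\theta)}\Bigr)=\lambda^m,
\qquad
\Tr_{L/k}\Bigl(\frac{\theta^m}{D(\theta)}\Bigr)=
\begin{cases}0&\text{if }m=0,1,\\ 1&\text{if }m=2.\end{cases}
\end{equation}

\begin{proposition}\label{prop:W0}
If there is an obstructed datum over $k$, then there is a $9$-dimensional $k$-subspace $W_0\subset S^+$ containing no nonzero null spinor.
\end{proposition}

\begin{proof}
On the $K$-vector space $E$, consider the hermitian form and the alternating trilinear form given by
$$h(x,y)=-\Tr_{E/K}\bigl(x\bar y/D(\xi)\bigr),\qquad \Delta(1,\xi,\xi^2)=1.$$
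By \eqref{eq:lagrange}, the Gram matrix of $h$ in the basis $(1,\xi,\xi^2)$ is
$$-\begin{pmatrix}0&0&1\\0&1&*\\1&*&*\end{pmatrix}.$$
It has determinant $1$, so \eqref{eq:compatible} holds and Lemma~\ref{lem:hermitian} makes $K\oplus E$ an octonion algebra. Since $h(1,1)=0$, this algebra is split, and we identify it with $\OO$.

Put $\theta=\xi^2$, which also generates $L$. As $\xi$ has trace zero, we have $\theta_i-\theta_j=-\xi_l(\xi_i-\xi_j)$ whenever $\{i,j,l\}=\{1,2,3\}$. Therefore
\begin{equation}\label{eq:theta}
D(\theta)=\xi^\#D(\xi),\qquad \Delta(1,\theta,\theta^2)=-\Nm_{L/k}(\xi),
\end{equation}
where the second equality is obtained by comparing Vandermonde determinants. Define
$$W_0=\bigl\{(a,b)\in\OO^2\ :\ a=\alpha+x,\ \ \bar b=\beta+\theta x,\ \text{ with }\alpha\in k\eta,\ \beta\in K,\ x\in E\bigr\},$$
where the sums refer to the decomposition $\OO=K\oplus E$. This subspace has dimension $1+2+6=9$.

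Suppose that $(a,b)\in W_0$ is nonzero and null, and put $\nu=x\bar x/D(\xi)\in L$. By \eqref{eq:product}, the equations \eqref{eq:null} become
\begin{gather}
\Tr_{L/k}(\nu)=\alpha\bar\alpha,\qquad \Tr_{L/k}(\theta\nu)=-\alpha\beta,\qquad \Tr_{L/k}(\theta^2\nu)=\beta\bar\beta,\label{eq:traces}\\
x\times\theta x=-(\alpha\theta+\bar\beta)x.\label{eq:cross}
\end{gather}
The trace form of $L/k$ is nondegenerate, so the three traces in \eqref{eq:traces} determine $\nu$.

\medskip
\emph{Case $\alpha=0$.}
Comparing \eqref{eq:traces} with \eqref{eq:lagrange}, we get $\nu=\beta\bar\beta/D(\theta)$. By \eqref{eq:theta}, this says that $\xi^\#x\bar x=\beta\bar\beta$. Since $(a,b)\neq0$, both $x$ and $\beta$ are nonzero. Hence $\xi^\#=\Nm_{E/L}(\beta/x)$, contradicting the first condition of Definition~\ref{def:datum}.

\medskip
\emph{Case $\alpha\neq0$.}
By \eqref{eq:traces} we have $\alpha\beta\in k$, so $\bar\beta=-\lambda\alpha$ for some $\lambda\in k$. Put $d=\lambda-\theta\in L^*$. Then \eqref{eq:traces} says that $\Tr_{L/k}(\theta^m\nu)=\alpha\bar\alpha\lambda^m$ for $m=0,1,2$. By \eqref{eq:lagrange} and \eqref{eq:cross}, we obtain
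$$\nu=\alpha\bar\alpha\,d^\#/D(\theta),\qquad x\times\theta x=\alpha dx.$$
We now compute $h(\theta^2x,x\times\theta x)$ in two ways. Multiplication by $x$ on $E$ has determinant $\Nm_{E/K}(x)$, so the definition of the cross product and \eqref{eq:theta} give
$$h(\theta^2x,x\times\theta x)=\Delta(\theta^2x,x,\theta x)=\Nm_{E/K}(x)\,\Delta(1,\theta,\theta^2)=-\Nm_{E/K}(\xi x).$$
On the other hand, using \eqref{eq:lagrange} again,
$$h(\theta^2x,\alpha dx)=-\bar\alpha\,\Tr_{L/k}(\theta^2d\nu)=-\alpha\bar\alpha^2\,\Nm_{L/k}(d)\,\Tr_{L/k}\bigl(\theta^2/D(\theta)\bigr)=-\alpha\bar\alpha^2\,\Nm_{L/k}(d).$$
Equate the two expressions and divide by $-\bar\alpha^3\Nm_{L/k}(d)=-\Nm_{E/K}(\bar\alpha d)$. Since $\alpha\in k^*\eta$, we find
$$\eta/\bar\eta=\alpha/\bar\alpha=\Nm_{E/K}\Bigl(\frac{\xi x}{\bar\alpha d}\Bigr),$$
contradicting the second condition of Definition~\ref{def:datum}.
\end{proof}

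\begin{remark}
The two cases correspond to the two threefolds described in the Introduction, although the proof does not use this. The equation $\alpha\beta\in k$ cuts out two hyperplanes of $\PP(W_0)$, namely $\alpha=0$ and $\bar\beta\in k\eta$. Equations \eqref{eq:traces} and \eqref{eq:cross} define a form of $\PP^1\times\PP^1\times\PP^1$ in the first, and a form of the flag threefold in the second. When $L/k$ is cyclic, as in Example~\ref{ex:Q}, Definition~\ref{def:datum} says that the quaternion algebra $(E/L,\xi^\#)$ and the degree $3$ cyclic algebra $(E/K,\eta/\bar\eta)$ are both nonsplit.
\end{remark}

\subsection{Smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:pointless}]
The field $F$ has a discrete valuation whose residue field $k$ has characteristic different from $2$ and satisfies the hypothesis of Lemma~\ref{lem:data}. In the first and third cases of Theorem~\ref{thm:main}, take a divisorial valuation over the ground field. In the second case, take an extension to $F$ of the $p$-adic Gauss valuation attached to a transcendence basis. Let $A\subset F$ be the valuation ring, and let $S^+_A$ be the $A$-lattice in $S^+$ given by the $\ZZ$-form of $\OO$.

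Let $W_0$ be the subspace over $k$ given by Proposition~\ref{prop:W0}, and fix a basis of it. The maximal ideal of $A$ is infinite, so the lifts of this basis to $(S^+_A)^9$ are Zariski dense in the affine space $(S^+)^9$ over $F$. We can therefore choose a lift spanning a transverse subspace $W$ over $F$. The $A$-span of this lift is a direct summand of $S^+_A$, hence equals $W\cap S^+_A$.

Suppose that $Y=\Sigma^+\cap\PP(W)$ has an $F$-point. We can represent it by a pure spinor in $W\cap S^+_A$ with nonzero reduction. By Lemma~\ref{lem:pure-null}, this reduction is a nonzero null spinor in $W_0$, which is impossible. Thus $Y(F)=\varnothing$. The statement on zero-cycles is Corollary~\ref{cor:CH0}.
\end{proof}

\section{Derived equivalent blow-ups}\label{sec:equivalence}

Let $R\subset W\subset S^+$ be transverse subspaces over $F$, of dimensions $7$ and $9$. By Lemma~\ref{lem:dual-transverse}, the subspaces $W^\perp\subset R^\perp\subset S^-$, again of dimensions $7$ and $9$, are transverse. We obtain two smooth curves inside two prime Fano threefolds of genus $7$:
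$$\Gamma=\Sigma^+\cap\PP(R)\ \subset\ Y=\Sigma^+\cap\PP(W),\qquad \Gamma'=\Sigma^-\cap\PP(W^\perp)\ \subset\ Y'=\Sigma^-\cap\PP(R^\perp).$$
Put $X=\Bl_\Gamma Y$ and $X'=\Bl_{\Gamma'}Y'$.

\begin{proposition}\label{prop:equivalence}
There is an $F$-linear equivalence $\Db(X')\simeq\Db(X)$.
\end{proposition}

We first describe the fibrations on $X$ and $X'$. The line $B=\PP(W/R)$ parametrizes the $8$-dimensional subspaces $W_p$ with $R\subset W_p\subset W$. Each of $\Gamma$ and $\Gamma'$ is the base locus, of codimension $2$, of a pencil of hyperplane sections. Hence
$$X=\{(x,p)\in\Sigma^+\times B: x\in\PP(W_p)\},\qquad X'=\{(y,p)\in\Sigma^-\times B: y\in\PP(W_p^\perp)\}.$$
Every fiber $X_p=\Sigma^+\cap\PP(W_p)$ is a surface, possibly singular, and so is every fiber $X'_p$. Since $\omega_Y=\ko_Y(-1)$, the canonical bundle $\omega_X$ is the pullback of $\ko_B(-1)$.

\subsection{The kernel}
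On $\Sigma^+\times\Sigma^-$, consider the composition
$$\sigma:\ku_-\longrightarrow V\otimes\ko\longrightarrow (V\otimes\ko)/\ku_+\simeq\ku_+^\vee,$$
and let $\ke$ be its cokernel. For $y\in\Sigma^-(\bar F)$, let $\ke_y$ be the restriction of $\ke$ to $\Sigma^+\times\{y\}$. We also regard $y$ as a linear form on $S^+$, up to scaling, and write $H_y\subset\Sigma^+$ for the hyperplane section it defines. The divisor $H_y$ is integral, since $\ko(1)$ generates the Picard group.

\begin{lemma}\label{lem:kernel}
The sheaf $\ke$ is flat over $\Sigma^-$, and it is annihilated by the section $\langle\,,\,\rangle$ of $\ko(1,1)$. For all $y,y'\in\Sigma^-(\bar F)$, the following hold.
\begin{enumerate}
\item\label{kernel:CM} The sheaf $\ke_y$ is a maximal Cohen--Macaulay $\ko_{H_y}$-module, and $\End(\ke_y)=\bar F$.
\item\label{kernel:van} We have $\RHom_{\Sigma^+}(\ke_y,\ke_{y'}(-m))=0$ for $1\leq m\leq7$.
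\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ and $\varphi$ be local generators of the tautological line bundles of $\Sigma^+$ and $\Sigma^-$. Consider the bilinear form $\mu(v,v')=\langle v\psi,v'\varphi\rangle$ on $V\otimes\ko$. It vanishes if $v\in\ku_+$ or $v'\in\ku_-$. Since $\ku_-$ is its own orthogonal, the formula $(\tau v,v')=\mu(v,v')$ locally defines a map $\tau:(V\otimes\ko)/\ku_+\to\ku_-$. By self-adjointness,
$$\mu(v,v')+\mu(v',v)=2(v,v')\langle\psi,\varphi\rangle.$$
Taking $v\in\ku_-$, we get $\tau\sigma=2\langle\psi,\varphi\rangle\cdot\mathrm{id}$. The function $\langle\psi,\varphi\rangle$ is nonzero and the two bundles have the same rank, so also $\sigma\tau=2\langle\psi,\varphi\rangle\cdot\mathrm{id}$. Hence $\langle\psi,\varphi\rangle$ annihilates $\ke$.

Since $\Sigma^+$ spans $\PP(S^+)$, the same identity shows that $\sigma$ is injective on every fiber $\Sigma^+\times\{y\}$. Thus $\ke$ is flat over $\Sigma^-$, and we have exact sequences
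\begin{equation}\label{eq:resolution}
0\longrightarrow\ko^{\oplus5}\longrightarrow\ku_+^\vee\longrightarrow\ke_y\longrightarrow0.
\end{equation}
The sheaf $\ke_y$ is nonzero because $\det\ku_+^\vee$ is nontrivial. It is maximal Cohen--Macaulay on $H_y$ by the Auslander--Buchsbaum formula. By \eqref{eq:resolution} and Proposition~\ref{prop:facts}\eqref{facts:exc}, we have
$$\End(\ke_y)\subset\Hom(\ku_+^\vee,\ke_y)=\End(\ku_+^\vee)=\bar F.$$
This proves \eqref{kernel:CM}. The same exceptional collection gives $\RHom(\kf,\kg(-m))=0$ for $\kf,\kg\in\{\ko,\ku_+^\vee\}$ and $1\leq m\leq7$. Together with \eqref{eq:resolution}, this proves \eqref{kernel:van}.
\end{proof}

\subsection{Restriction to the fibers}
Let $(y,p)$ be a geometric point of $X'$. Complete $y$ to a basis $y,\ell_1,\dotsc,\ell_7$ of $W_p^\perp$. The forms $\ell_i$ cut out the surface $X_p$ in the ninefold $H_y$. At each point of $X_p$ they therefore form a regular sequence on $\ko_{H_y}$, and also on $\ke_y$ by Lemma~\ref{lem:kernel}\eqref{kernel:CM}. In particular, the sheaf $P_y=\ke_y|_{X_p}$ is the derived restriction of $\ke_y$ from $H_y$ to $X_p$.

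\begin{lemma}\label{lem:fibers}
For $y\neq y'$ in $X'_p(\bar F)$, we have $\RHom_{X_p}(P_y,P_{y'})=0$ and $\End(P_y)=\bar F$.
\end{lemma}

\begin{proof}
Write $H=H_y$, and let $i:H\to\Sigma^+$ and $j:X_p\to H$ be the inclusions. For any $y'\in X'_p(\bar F)$, adjunction gives
\begin{equation}\label{eq:adjunction}
\RHom_{X_p}(P_y,P_{y'})=\RHom_H(\ke_y,j_*P_{y'}).
\end{equation}
The right adjoint of $i_*$ is $i^!=\mathbf{L}i^*(-)(1)[-1]$, and Lemma~\ref{lem:kernel}\eqref{kernel:van} says that
\begin{equation}\label{eq:shriek}
\RHom_H\bigl(\ke_y,i^!\ke_{y'}(-m)\bigr)=0\qquad\text{for }1\leq m\leq7,
\end{equation}
where $\ke_{y'}$ is regarded as a sheaf on $\Sigma^+$.

Suppose that $y'\neq y$. The form $y$ does not vanish identically on $H_{y'}$, so it is a nonzerodivisor on $\ke_{y'}$. Hence $\kg=\mathbf{L}i^*\ke_{y'}$ is a sheaf, and $\kg(-m)=i^!\ke_{y'}(-m-1)[1]$. Complete $y,y'$ to a basis of $W_p^\perp$. The Koszul complex of the six remaining forms resolves $j_*P_{y'}$ by sums of the sheaves $\kg(-m)$ with $0\leq m\leq6$. By \eqref{eq:shriek}, the complex \eqref{eq:adjunction} vanishes.

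Now take $y'=y$, and put $A_m=\RHom_H(\ke_y,\ke_y(-m))$. Since $\ke_y$ is an $\ko_H$-module, the complex $i^!\ke_y$ has cohomology $\ke_y$ in degree $0$ and $\ke_y(1)$ in degree $1$. We get a distinguished triangle
$$\ke_y(-m)\longrightarrow i^!\ke_y(-m)\longrightarrow\ke_y(1-m)[-1].$$
By \eqref{eq:shriek}, it follows that $A_m\simeq A_{m-1}[-2]$ for $1\leq m\leq7$. Thus $A_m$ has cohomology only in degrees $\geq2m$. The Koszul complex of $\ell_1,\dotsc,\ell_7$ resolves $j_*P_y$, with $\ke_y$ in degree $0$ and a sum of copies of $\ke_y(-m)$ in degree $-m$ for $1\leq m\leq7$. The terms with $m\geq1$ contribute to \eqref{eq:adjunction} only in degrees $\geq m\geq1$. Hence $\End(P_y)=H^0(A_0)=\End(\ke_y)=\bar F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equivalence}]
Let $\kp$ be the pullback of the sheaf $\ke$ to $X\times_BX'$, regarded as a sheaf on $X\times X'$. It is defined over $F$. We check the hypotheses of Theorem~\ref{thm:criterion}.

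Locally on $X'$, choose a frame $y,\ell_1,\dotsc,\ell_7$ of the vector bundle with fibers $W_p^\perp$. These forms cut out $X\times_BX'$ in $\Sigma^+\times X'$. By Lemma~\ref{lem:kernel}, the pullback of $\ke$ to $\Sigma^+\times X'$ is flat over $X'$ and annihilated by $y$. The sheaf $\kp$ is its quotient by $\ell_1,\dotsc,\ell_7$, which form a regular sequence on each fiber. By the local criterion for flatness \cite[Thm.~22.5 and its Corollary]{Mat}, $\kp$ is flat over $X'$.

The fiber of $\kp$ over $(y,p)$ is $\iota_*P_y$, where $\iota:X_p\to X$ is the inclusion. Its endomorphisms are the scalars, by Lemma~\ref{lem:fibers}. It is invariant under tensoring by $\omega_X$, since $\omega_X$ is trivial on $X_p$.

Finally, let $(y,p)\neq(y',p')$. If $p\neq p'$, the two sheaves have disjoint supports. If $p=p'$, then
$$\RHom_X(\iota_*P_y,\iota_*P_{y'})=\RHom_{X_p}(\mathbf{L}\iota^*\iota_*P_y,P_{y'}).$$
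The divisor $X_p$ has trivial normal bundle, so $\mathbf{L}\iota^*\iota_*P_y$ has two cohomology sheaves, both isomorphic to $P_y$. Hence this complex vanishes by Lemma~\ref{lem:fibers}.
\end{proof}

\section{Rational partners}\label{sec:partners}

The threefold $Y$ depends only on $W$, and $Y'$ depends only on $R$. We can therefore fix $Y$ and choose $R$ so that $Y'$ has a rational point.

\begin{proof}[Proof of Theorem~\ref{thm:partner}]
Write $Y=\Sigma^+\cap\PP(W)$. By Lemma~\ref{lem:dual-transverse}, $\Gamma'=\Sigma^-\cap\PP(W^\perp)$ is a curve. Consider
$$I=\{(y,R)\in(\Sigma^-\smallsetminus\Gamma')\times\Gr(7,W)\ :\ R\subset W\cap y^\perp\}.$$
For $y\notin\Gamma'$, the space $W\cap y^\perp$ has dimension $8$. Thus $I$ is a Zariski locally trivial $\PP^7$-bundle over an $F$-rational variety, and $I(F)$ is dense in $I$. The projection $I\to\Gr(7,W)$ is surjective, because $\Sigma^-\cap\PP(R^\perp)$ always has dimension at least $3$ and so is not contained in $\Gamma'$. By Bertini's theorem on $Y$, the transverse subspaces form a dense open subset of $\Gr(7,W)$. Hence there is a point $(y,R)\in I(F)$ with $R$ transverse.

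With the notation of Section~\ref{sec:equivalence}, we have $y\in Y'(F)$. By Theorem~\ref{thm:KP}, $Y'$ is $F$-rational, and so is $X'=\Bl_{\Gamma'}Y'$. Proposition~\ref{prop:equivalence} gives $\Db(\Bl_\Gamma Y)\simeq\Db(X')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y$ as in Theorem~\ref{thm:pointless}, and let $X=\Bl_\Gamma Y$ and $X'$ be given by Theorem~\ref{thm:partner}. They are derived equivalent, and $X'$ is $F$-rational. The threefold $X$ is geometrically rational by Theorem~\ref{thm:KP}. It maps to $Y$, so it has no $F$-point.
\end{proof}

\begin{remark}
The group $\CH_0$ is a birational invariant of smooth projective varieties. By Corollary~\ref{cor:CH0}, both $X$ and $X'$ therefore have $\CH_0=\ZZ$, generated by a cycle of degree one, over every extension of $F$. In particular, neither the index nor unramified cohomology distinguishes them.
\end{remark}

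\begin{remark}
For all but finitely many $p\in B(F)$, the fibers $X_p$ and $X'_p$ are K3 surfaces of degree $12$. They are derived equivalent over $F$ by Lemma~\ref{lem:fibers} and Theorem~\ref{thm:criterion}. In our examples $X_p(F)$ is always empty, while $X'_p(F)$ is nonempty for infinitely many $p$, since $X'(F)$ is dense. This should be compared with the derived invariance of the index of a K3 surface, proved by Hassett and Tschinkel \cite{HT}.
\end{remark}

\appendix

\section{Partners of rational surfaces}

A curve derived equivalent to $\PP^1$ is isomorphic to $\PP^1$ by \cite{BO01}. The following proposition completes the proof that the dimension in Theorem~\ref{thm:main} is minimal. It uses Kawamata's method of studying the support of the kernel, as presented in \cite[\S6.1]{Huy}.

\begin{proposition}\label{prop:surfaces}
Let $T$ and $T'$ be derived equivalent smooth projective surfaces over $F$. If $T$ is $F$-rational, then $T'(F)\neq\varnothing$.
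\end{proposition}

\begin{proof}
By Orlov's theorem \cite[Thm.~5.14]{Huy}, an equivalence $\Phi:\Db(T)\to\Db(T')$ has a kernel. Let $Z\subset T\times T'$ be its support, with projections $\pi$ and $\pi'$. We use the following facts over $\bar F$, see \cite[\S6.1]{Huy}. Both projections are surjective. The fiber $Z_x$ over $x\in T$ is the support of $\Phi(\ko_x)$, and it is connected. The line bundles $\pi^*\omega_T$ and $\pi'^*\omega_{T'}$ have the same degree on every curve in $Z$.

Since $\omega_T$ is not numerically trivial, neither is $\omega_{T'}$. As $\omega_{T'}$ has degree zero on every curve in $Z_x$, we get $\dim Z_x\leq1$. If the general $Z_x$ is finite, it is a single point, and a general $x\in T(F)$ gives an $F$-point of $T'$. We can thus assume that every $Z_x$ is a curve.

Let $C\subset T'$ be an integral curve with $\omega_{T'}\cdot C=0$. Then $\omega_T$ has degree zero on every curve in the closed set $\pi(\pi'^{-1}(C))$, which is therefore different from $T$. So $Z_x$ is disjoint from $C$ for general $x$. Over a connected finite \'etale cover of a dense open subset of $T$, the components of $Z_x$ form flat families $Z^1_x,\dotsc,Z^r_x$. Taking $x'$ general with respect to $x$, we get $Z^i_x\cdot Z^j_x=Z^i_x\cdot Z^j_{x'}=0$ for all $i,j$. As $Z_x$ is connected, it is irreducible, and by adjunction it has arithmetic genus one.

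Now take a general $x\in T(F)$. If $Z_x$ is singular, its unique singular point is defined over $F$. If $Z_x$ is smooth, the class of $\Phi(\ko_x)$ in $K_0(T')$ is the pushforward of a class $\gamma\in K_0(Z_x)$, and
$$1=\chi(\ko_T,\ko_x)=\chi\bigl(\Phi(\ko_T),\Phi(\ko_x)\bigr)=\chi\bigl(Z_x,\Phi(\ko_T)^\vee\otimes\gamma\bigr).$$
By Riemann--Roch, the genus one curve $Z_x$ has a line bundle of degree one over $F$, and hence an $F$-point.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAFH} N.~Addington, B.~Antieau, S.~Frei, and K.~Honigs, \emph{Rational points and derived equivalence}, Compos. Math. \textbf{157} (2021).

\bibitem{AB} A.~Auel and M.~Bernardara, \emph{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, Proc. Lond. Math. Soc. \textbf{117} (2018).

\bibitem{Baez} J.~Baez, \emph{The octonions}, Bull. Amer. Math. Soc. \textbf{39} (2002).

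\bibitem{BDLM} M.~Ballard, A.~Duncan, A.~Lamarche, and P.~McFaddin, \emph{Consequences of the existence of exceptional collections in arithmetic and rationality}, arXiv:2009.10175.

\bibitem{Blunk} M.~Blunk, \emph{Del Pezzo surfaces of degree 6 over an arbitrary field}, J. Algebra \textbf{323} (2010).

\bibitem{BO95} A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{BO01} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001).

\bibitem{Bri} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999).

\bibitem{CaTh} J.~Calabrese and R.~P.~Thomas, \emph{Derived equivalent Calabi--Yau 3-folds from cubic 4-folds}, arXiv:1408.4063.

\bibitem{CaTu} F.~Carocci and Z.~Tur\v{c}inovi\'c, \emph{Homological projective duality for linear systems with base locus}, arXiv:1511.09398.

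\bibitem{CI} J.~A.~Christophersen and N.~Ilten, \emph{Hilbert schemes and toric degenerations for low degree Fano threefolds}, J. Reine Angew. Math. \textbf{717} (2016).

\bibitem{CTC} J.-L.~Colliot-Th\'el\`ene and D.~Coray, \emph{L'\'equivalence rationnelle sur les points ferm\'es des surfaces rationnelles fibr\'ees en coniques}, Compositio Math. \textbf{39} (1979).

\bibitem{CKM} J.-L.~Colliot-Th\'el\`ene, N.~Karpenko, and A.~Merkurjev, \emph{Rational surfaces and the canonical dimension of $\mathrm{PGL}_6$}, St. Petersburg Math. J. \textbf{19} (2008).

\bibitem{Flo} M.~Florence, \emph{Z\'ero-cycles de degr\'e un sur les espaces homog\`enes}, Int. Math. Res. Not. (2004).

\bibitem{HT} B.~Hassett and Yu.~Tschinkel, \emph{Rational points on K3 surfaces and derived equivalence}, in Brauer groups and obstruction problems, Progr. Math. \textbf{320}, Birkh\"auser, 2017.

\bibitem{HB} H.~Hiller and B.~Boe, \emph{Pieri formula for $\mathrm{SO}_{2n+1}/\mathrm{U}_n$ and $\mathrm{Sp}_n/\mathrm{U}_n$}, Adv. Math. \textbf{62} (1986).

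\bibitem{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{Jac} N.~Jacobson, \emph{Composition algebras and their automorphisms}, Rend. Circ. Mat. Palermo (2) \textbf{7} (1958).

\bibitem{KaPe} A.-S.~Kaloghiros and A.~Petracci, \emph{On toric geometry and K-stability of Fano varieties}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem{Kuz06} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. \textbf{70} (2006).

\bibitem{Kuz16} A.~Kuznetsov, \emph{Derived categories view on rationality problems}, in Rationality problems in algebraic geometry, Lecture Notes in Math. \textbf{2172}, Springer, 2016.

\bibitem{Kuz18} A.~Kuznetsov, \emph{On linear sections of the spinor tenfold, I}, Izv. Math. \textbf{82} (2018); arXiv:1801.00037.

\bibitem{Kuz22} A.~Kuznetsov, \emph{Derived categories of families of Fano threefolds}, arXiv:2202.12345.

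\bibitem{KP} A.~Kuznetsov and Yu.~Prokhorov, \emph{Rationality of Fano threefolds over non-closed fields}, Amer. J. Math. \textbf{145} (2023); arXiv:1911.08949.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Muk95} S.~Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. \textbf{117} (1995).

\bibitem{Muk99} S.~Mukai, \emph{Duality of polarized K3 surfaces}, in New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{264}, 1999.

\bibitem{OAI} OpenAI, \emph{Irrational cubic fourfolds with geometric K3 categories}, preprint, 2026, github.com/openai/math.

\bibitem{Orl} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002).

\bibitem{Par} R.~Parimala, \emph{Homogeneous varieties---zero-cycles of degree one versus rational points}, Asian J. Math. \textbf{9} (2005).

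\bibitem{SV} T.~A.~Springer and F.~D.~Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem{SI} \emph{Stably irrational varieties with full exceptional collections}, preprint, arXiv:2612.20802.

\end{thebibliography}

\end{document}
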